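\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[in]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate]{label={\roman*.}, ref={(\roman*)}}

\newcommand{\df}{\stackrel{\text{def}}{=}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\KL}{KL}

\title{Chain couplings and small Sidorenko blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Not every bigraph is Sidorenko, but by a theorem of Conlon--Lee every bigraph becomes Sidorenko
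  when each right vertex is replaced with $p$ twins, for $p$ large enough. The best general bound
  on $p$ so far comes from a theorem of Coregliano, which asks for $\binom{n}{k}$ right vertices
  of each degree $k$ that occurs, where $n$ is the number of left vertices. This bound can be
  exponential in $n$.

  We prove a criterion that contains Coregliano's theorem and shows that $p=n-1$ always suffices,
  that $p=O(\log n)$ suffices for balanced bigraphs with linear degrees, and that $p$ can be taken
  independent of $n$ for bigraphs of bounded degree. We also show that left-cut-percolating
  bigraphs weakly dominate all their subgraphs, induced or not. As a consequence, the threshold
  $\binom{n}{k}$ drops to $O(n)$ for sparse bigraphs, and a surplus of vertices of high degree can
  make up for a shortage in the lower degrees.
\end{abstract}

\section{Introduction}

Let $G=(V_1,V_2,E)$ be a \emph{bigraph}, that is, a finite bipartite graph with a designated left
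side $V_1$ and right side $V_2$. Let $W\colon X\times Y\to\RR_+$ be a \emph{bigraphon}, that is, a
bounded measurable function on the product of two probability spaces $(X,\mu)$ and $(Y,\nu)$. The
density of $G$ in $W$ is
\begin{align}\label{eq:density}
  t(G,W) & \df \int_{X^{V_1}\times Y^{V_2}}\prod_{(v,w)\in E} W(x_v,y_w)\ d(\mu\otimes\nu)(x,y),
\end{align}
and $G$ is called \emph{Sidorenko} if $t(G,W)\geq t(\rho,W)^{\lvert E\rvert}$ for every $W$, where
$\rho$ is the single edge. Sidorenko~\cite{Sid91,Sid93} conjectured that all bigraphs have this
property. A counterexample with $35$ vertices and $66$ edges was recently given by
OpenAI~\cite{OAI26}, so it is natural to ask how much a bigraph has to be changed before the
inequality holds.

Many classes of Sidorenko bigraphs are known. They include the weakly norming
bigraphs~\cite{Hat10,CL17}, the bigraphs with a vertex adjacent to the whole opposite
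side~\cite{CFS10}, and several recursively defined classes obtained by the entropy
method~\cite{LS11,Sze15a,CKLL18}. A result of Conlon--Lee~\cite{CL21} applies instead to every
bigraph. Let the \emph{blow-up} $H^p$ be obtained from $H$ by replacing each right vertex with $p$
twins. They proved that $H^p$ is Sidorenko for $p=n!$, where $n$ is the number of left vertices.
This follows from a divisibility condition on the number $d_k$ of right vertices of degree $k$.
When only one degree $k$ occurs, they showed that $d_k\geq\binom{n}{k}$ is enough.

Coregliano~\cite{Cor22} introduced left-cut-percolating bigraphs, proved that they are
induced-Sidorenko, and removed the divisibility condition altogether. His conclusion is the
weighted form of the inequality recalled in Definition~\ref{def:strong}.

\begin{theorem}[{Coregliano~\cite[Theorem~3.6]{Cor22}}]\label{thm:Cor}
  A bigraph with $n$ left vertices and no isolated vertices is strong Sidorenko provided that
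  $d_k=0$ or $d_k\geq\binom{n}{k}$ for each $k\geq 2$.
\end{theorem}

Hence $H^p$ is Sidorenko as soon as $p\geq\binom{n}{k}/d_k$ for all degrees $k\geq 2$ of right
vertices of $H$. To our knowledge this has remained the best general bound; see~\cite{ILL24,Zha26a}
for related results on edge substitutions and on locally dense graphs. The proofs
in~\cite{CL21,Cor22} average the bigraph over all permutations of its left side, and the averaged
inequality is false below $\binom{n}{k}$ (Remark~\ref{rmk:barrier}).

\medskip

Our first main result (Theorem~\ref{thm:chain}) is a criterion that does not need this averaging.
It is stated in terms of a partial order on the left side in which all neighborhoods are chains.
Theorem~\ref{thm:Cor} is a special case. Another is that \emph{$H^{n-1}$ is Sidorenko for every
bigraph $H$ with $n\geq 2$ left vertices}, and much smaller blow-ups suffice if $H$ is either dense
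or of bounded degree (Theorem~\ref{thm:blowup}).

Our second main result (Theorem~\ref{thm:degrees}) keeps the form of Theorem~\ref{thm:Cor} and
weakens its hypothesis in two ways. Only the tail sums of the sequence $(d_k)$ have to be large,
and $\binom{n}{k}$ can be replaced by a quantity linear in $n$ when the graph joining left vertices
with a common neighbor has bounded degeneracy. The proof rests on an extension of the
induced-Sidorenko theorem of~\cite{Cor22} to all subgraphs (Theorem~\ref{thm:domination}).
Table~\ref{tab:bounds} lists some of the resulting bounds.

\begin{table}[htb]
  \centering
  \renewcommand{\arraystretch}{1.25}
  \begin{tabular}{lcc}
    Bigraph $H$ with $n$ left vertices & From~\cite{CL21,Cor22} & This paper\\
    \hline
    Arbitrary & $\binom{n}{\lfloor n/2\rfloor}$ & $n-1$\\
    $(n/2)$-regular & $\binom{n}{n/2}/n$ & $16\log(n+1)+1$\\
    Maximum degree at most $r$ & $O_r(n^r)$ & $16^{r(r-1)}$\\
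    $3$-regular & $\binom{n}{3}/n$ & $136$\\
    $1$-subdivision of a $\Delta$-regular graph & $(n-1)/\Delta$ & $8$
  \end{tabular}
  \caption{The blow-up $H^p$ is Sidorenko whenever $p$ is at least the value shown. In the last
    row, the subdividing vertices form the right side.}
  \label{tab:bounds}
\end{table}

Both results are proved by constructing a random map from the left side to $X$ with high entropy,
in the spirit of~\cite{LS11,Sze15a}. For the first one, all vertices start at a common random point
and are split off from it one at a time. Resampling vertices from a common point is the dependent
random choice argument of~\cite{CFS10}. What we add is that each split uses a coupling given by
matrix scaling, which is good for all neighborhoods through the vertex at once. For the second one,
we copy the vertices of a random clique into a sparse graph. This is an entropy counterpart of the
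embedding schemes of Fox--Sudakov~\cite{FS09} and Lee~\cite{Lee17}. The use of many cliques to embed
sparse graphs is also the theme of recent work of Dragani\'c--Sudakov~\cite{DS26} on Ramsey numbers
(see also~\cite{ChL26}), and we claim no priority for that principle.

\medskip

Section~\ref{sec:prelim} collects the definitions and Section~\ref{sec:main} contains the
statements of our results. Section~\ref{sec:normalized} reduces the strong Sidorenko property to
finite regular targets. Theorems~\ref{thm:chain} and~\ref{thm:blowup} are proved in
Section~\ref{sec:chains}, Theorem~\ref{thm:domination} in Section~\ref{sec:domination} and
Theorem~\ref{thm:degrees} in Section~\ref{sec:degrees}. Section~\ref{sec:conc} lists some open
problems.

\section{Preliminaries}
\label{sec:prelim}

We mostly follow the notation of~\cite{Cor22}. We write $[n]\df\{1,\ldots,n\}$, all logarithms are
natural, and $x_U$ is the restriction of a tuple $x$ to the coordinates in $U$. For random
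variables, $\xi\sim\eta$ means that $\xi$ and $\eta$ have the same law.

\subsection{Bigraphs}

The sides of a bigraph $G$ are denoted $V_1(G)$ and $V_2(G)$, their sizes $v_1(G)$ and $v_2(G)$,
and the number of edges $e(G)$. Homomorphisms and automorphisms preserve each side. For
$U\subseteq V_1(G)$, let $d_G(U)$ be the number of right vertices whose neighborhood is exactly
$U$, so that $d_k=\sum_{\lvert U\rvert=k}d_G(U)$.

The \emph{shadow} $\partial G$ is the graph on $V_1(G)$ in which two distinct vertices are adjacent
if they have a common neighbor in $G$. The neighborhood of each right vertex is a clique of
$\partial G$. A graph is \emph{$s$-degenerate} if its vertices can be ordered so that each has at
most $s$ earlier neighbors.

\subsection{Bigraphons}

A bigraphon $W$ is \emph{left-regular} if $\int W(x,y)\,d\nu(y)=t(\rho,W)$ for almost every $x$,
and \emph{biregular} if the same also holds with the sides exchanged. We call $W$ \emph{normalized}
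if $X$ and $Y$ are finite sets with uniform measures, $W$ is positive and left-regular, and
$t(\rho,W)=1$.

With $W$ understood from the context, the \emph{codegree} of a tuple of points of $X$ is
\begin{align*}
  q(x_1,\ldots,x_k) & \df \int_Y\prod_{i=1}^k W(x_i,y)\ d\nu(y).
\end{align*}
If $W$ is normalized, then $q$ is positive, and it equals $1$ on tuples of length $0$ or $1$. For a
finite set $V$ and a function $h\colon 2^V\to\RR_+$, we let
\begin{align*}
  t(h,W) & \df \int_{X^V}\prod_{U\subseteq V} q(x_U)^{h(U)}\ d\mu(x).
\end{align*}
In particular, $t(G,W)=t(d_G,W)$.

\begin{definition}[\cite{Sid91,Cor22}]\label{def:strong}
  Given bounded measurable functions $f_v\colon X\to\RR_+$ ($v\in V_1(G)$) and
  $g_w\colon Y\to\RR_+$ ($w\in V_2(G)$), let $t(G;f,g;W)$ be the integral~\eqref{eq:density} with
  the extra factor $\prod_v f_v(x_v)\prod_w g_w(y_w)$. A bigraph $G$ with $e(G)>0$ is \emph{strong
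  Sidorenko} if for all such $W$, $f$ and $g$ we have
  \begin{align*}
    t(G;f,g;W) & \geq \left(\int_{X\times Y} W(x,y)\prod_v f_v(x)^{1/e(G)}\prod_w g_w(y)^{1/e(G)}
    \ d(\mu\otimes\nu)\right)^{e(G)}.
  \end{align*}
\end{definition}

We say that $G$ \emph{weakly dominates} $G'$ if $t(G,W)\geq t(G',W)$ for all biregular $W$ with
$t(\rho,W)=1$. A bigraph is \emph{induced-Sidorenko} if this holds for each of its induced
subgraphs $G'$.

\subsection{Entropy}

We write $\HH$ for Shannon entropy and $\II$ for mutual information. When $X$ is finite and $\xi$
is a random element of $X^V$, its \emph{deficiency} given $\eta$ is
\begin{align*}
  \DD(\xi\mid\eta) & \df \lvert V\rvert\log\lvert X\rvert-\HH(\xi\mid\eta),
\end{align*}
and $\DD(\xi)$ is the unconditional version. Deficiency is non-negative and obeys the same chain
rule as entropy. Moreover,
\begin{align}\label{eq:DI}
  \DD(\xi\mid\eta,\zeta) & = \DD(\xi\mid\zeta)+\II(\xi;\eta\mid\zeta),
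\end{align}
so conditioning can only increase deficiency, and
$\II(\xi;\eta\mid\zeta)\leq\DD(\xi\mid\eta,\zeta)$. By Jensen's Inequality, for every normalized
$W$ and every random $\xi\in X^V$ we have
\begin{align}\label{eq:Gibbs}
  \log t(h,W) & \geq \sum_{U\subseteq V} h(U)\,\EE\log q(\xi_U)-\DD(\xi),
\end{align}
with equality when the probability of $\xi=x$ is proportional to $\prod_U q(x_U)^{h(U)}$.

\subsection{Chains and loads}

Let $\prec$ be a partial order on a finite set $V$. The \emph{initial segments} of a chain
$\{u_1\prec\cdots\prec u_k\}$ are the sets $\{u_1,\ldots,u_j\}$ with $j\in[k]$. For $u\in V$, let
\begin{align*}
  \kappa(u) & \df \lvert\{v\in V\mid u\prec v\}\rvert.
\end{align*}

\begin{definition}
  Given $h\colon 2^V\to\RR_+$, the \emph{load} of a non-empty chain $T$ is
  \begin{align*}
    \lambda(T) & \df \sum_U h(U)\cdot\lvert U\setminus T\rvert,
  \end{align*}
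  where $U$ ranges over the chains that have $T$ as an initial segment. We call $h$
  \emph{chain-heavy} if there is a partial order on $V$ with a greatest element such that
  \begin{enumerate}
  \item every $U$ with $h(U)>0$ is a chain;
  \item every non-empty chain $T$ satisfies $\lambda(T)=0$ or $\lambda(T)\geq\kappa(\max T)$.
  \end{enumerate}
\end{definition}

\subsection{Left-cut-percolation}

A \emph{fold} of $G$ is a pair $(\phi,S)$, where $\phi$ is an automorphism of order two, the sets
$S$, $\Fix(\phi)$ and $\phi(S)$ partition the vertices, and no edge joins $S$ to $\phi(S)$. Its
\emph{folding map} $\phi_S$ agrees with $\phi$ on $\phi(S)$ and is the identity elsewhere; it is a
homomorphism from $G$ to itself. Following~\cite{Cor22}, we call $G$ \emph{left-cut-percolating} if
some composition of folding maps sends all of $V_1(G)$ to one vertex.

For a set of edges $F\subseteq E(G)$, let $t(F,W)$ be the density of the spanning subgraph with
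edge set $F$. Applying the Cauchy--Schwarz Inequality over the variables indexed by $\Fix(\phi)$
gives
\begin{align}\label{eq:CS}
  t(F,W)^2 & \leq t\bigl(\phi_S^{-1}(F),W\bigr)\cdot t\bigl(\phi_{\phi(S)}^{-1}(F),W\bigr)
\end{align}
for every fold $(\phi,S)$; see~\cite[\S 3]{CL17} or~\cite[Lemma~4.3]{Cor22}.

\section{Main results}
\label{sec:main}

In Theorems~\ref{thm:chain}, \ref{thm:blowup} and~\ref{thm:degrees}, $G$ is a non-empty bigraph
without isolated vertices and $n\df v_1(G)$.

\begin{theorem}\label{thm:chain}
  If $d_G$ is chain-heavy, then $G$ is strong Sidorenko. More generally, it suffices that some
  convex combination of the functions $U\mapsto d_G(\sigma(U))$, where $\sigma$ ranges over the
  permutations of $V_1(G)$, is chain-heavy.
\end{theorem}

\begin{remark}
  Theorem~\ref{thm:chain} contains Theorem~\ref{thm:Cor}. Take a linear order and the uniform
  combination $h(U)=d_{\lvert U\rvert}/\binom{n}{\lvert U\rvert}$. If $\lambda(T)>0$ and
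  $m\df\kappa(\max T)$, then $d_{\lvert T\rvert+j}>0$ for some $j\in[m]$, so the hypothesis of
  Theorem~\ref{thm:Cor} gives $\lambda(T)\geq j\binom{m}{j}\geq m$.

  The theorem also covers bigraphs with no repeated neighborhoods. For instance, let $G$ be the
  $1$-subdivision of the comparability graph of a partial order with a greatest element, such as
  the cone over an arbitrary bipartite graph. Then $\lambda(\{u\})=\kappa(u)$ and all other loads
  vanish, so $G$ is strong Sidorenko.
\end{remark}

\begin{theorem}\label{thm:blowup}
  Let $\cU\df\{U\subseteq V_1(G)\mid \lvert U\rvert\geq 2,\ d_G(U)>0\}$ and let $p$ be a positive
  integer such that $d_G(U)\geq p$ for all $U\in\cU$. Then $G$ is strong Sidorenko in each of the
  following cases.
  \begin{enumerate}
  \item $p\geq n-1$.\label{it:linear}
  \item $p\geq 16^\Delta$, where $\partial G$ has maximum degree at most $\Delta$.\label{it:bounded}
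  \item $p>8(n/\delta)\log(\lvert\cU\rvert+1)$, where all sets in $\cU$ have size at least
    $\delta>0$.\label{it:dense}
  \end{enumerate}
  In particular, this applies to $G=H^p$ for every non-empty bigraph $H$ without isolated vertices.
\end{theorem}

The next theorem was proved in~\cite[Theorem~3.2]{Cor22} for induced subgraphs and biregular
bigraphons.

\begin{theorem}\label{thm:domination}
  Let $B$ be a left-cut-percolating bigraph and let $W$ be a left-regular bigraphon with
  $t(\rho,W)=1$. Then $t(B',W)\leq t(B,W)$ for every subgraph $B'$ of $B$. In particular, $B$
  weakly dominates all its subgraphs.
\end{theorem}

\begin{theorem}\label{thm:degrees}
  Let $K\df\{k\geq 2\mid d_k>0\}$ and let $(b_k)_{k\in K}$ be one of the following sequences.
  \begin{enumerate}
  \item $b_k=\binom{n}{k}$.\label{it:all}
  \item $b_k=\frac{n}{L-2\Delta}\binom{L}{k}$, where $\partial G$ has maximum degree at most
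    $\Delta$ and $L>2\Delta$ is an integer.\label{it:maxdeg}
  \item $b_k=2n\binom{L-1}{k-1}$, where $\partial G$ is $s$-degenerate and
    $L=2s(s+1)$.\label{it:degen}
  \end{enumerate}
  If for every $j\in K$ we have
  \begin{align}\label{eq:tails}
    \sum_{k\in K,\,k\geq j} d_k & \geq \sum_{k\in K,\,k\geq j} b_k,
  \end{align}
  then $G$ is strong Sidorenko.
\end{theorem}

Case~\ref{it:all} also contains Theorem~\ref{thm:Cor}. It shows, for example, that if $r$ is the
largest degree on the right, then $d_r\geq\sum_{k=2}^r\binom{n}{k}$ suffices with no assumption on
the other degrees. The first three rows of Table~\ref{tab:bounds} come from
Theorem~\ref{thm:blowup}. The last two come from case~\ref{it:maxdeg} above, with
$(\Delta,L)=(6,18)$ and with $L=4\Delta$, respectively.

\section{Normalized bigraphons}
\label{sec:normalized}

We first show that only normalized bigraphons need to be considered. For the ordinary Sidorenko
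property, reductions of this kind are due to Szegedy~\cite{Sze15b} and
Coregliano--Razborov~\cite{CR21}. The proof below is Szegedy's passage to type classes (see
also~\cite{Zha26b}), with the weights of Definition~\ref{def:strong} carried along.

\begin{lemma}\label{lem:normalized}
  Let $G$ be a non-empty bigraph without isolated vertices. If $t(G,W)\geq 1$ for every normalized
  $W$, then $G$ is strong Sidorenko.
\end{lemma}

\begin{proof}
  Write $e$, $v_1$, $v_2$ for $e(G)$, $v_1(G)$, $v_2(G)$, and note that $e\geq\max\{v_1,v_2\}$. By
  adding a small constant and rescaling, the hypothesis gives $t(G,W)\geq t(\rho,W)^e$ for every
  left-regular $W$ on finite sets with uniform measures.

  Now let $W$, $f$ and $g$ be as in Definition~\ref{def:strong}. Both sides of the inequality there
  are continuous under uniformly bounded convergence in measure. Approximating by step functions,
  we may thus assume that $X$ and $Y$ are finite and that $\mu$, $\nu$, $W$, $f_v$ and $g_w$ are
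  positive. Let $Z(x,y)\df W(x,y)\prod_v f_v(x)^{1/e}\prod_w g_w(y)^{1/e}$.

  Let $\tau$ be a rational probability distribution on $X\times Y$ with marginals $\tau_1$ and
  $\tau_2$, and let $N$ be a multiple of its denominators. Let $X_N\subseteq X^N$,
  $Y_N\subseteq Y^N$ and $E_N\subseteq X_N\times Y_N$ consist of the sequences with empirical
  distributions $\tau_1$, $\tau_2$ and $\tau$, respectively. The bigraph $(X_N,Y_N,E_N)$ is
  biregular, since permutations of $[N]$ act transitively on each side. Hence the number of
  homomorphisms from $G$ to it is at least
  \begin{align*}
    \frac{\lvert E_N\rvert^e}{\lvert X_N\rvert^{e-v_1}\lvert Y_N\rvert^{e-v_2}}
    & = \exp\Bigl(N\bigl(e\HH(\tau)-(e-v_1)\HH(\tau_1)-(e-v_2)\HH(\tau_2)\bigr)+o(N)\Bigr).
  \end{align*}
  Expand $t(G;f,g;W)^N$ as a sum over $(X^N)^{V_1(G)}\times(Y^N)^{V_2(G)}$. Each of these
  homomorphisms indexes a term equal to
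  \begin{align*}
    \exp\Bigl(N\cdot\EE_{\tau}\bigl[v_1\log\mu(x)+v_2\log\nu(y)+e\log Z(x,y)\bigr]\Bigr).
  \end{align*}
  Taking logarithms, dividing by $N$ and letting $N\to\infty$, we get
  \begin{align*}
    \log t(G;f,g;W)
    & \geq e\,\EE_\tau\log\frac{\mu(x)\nu(y)Z(x,y)}{\tau(x,y)}
    +(e-v_1)\KL(\tau_1\Vert\mu)+(e-v_2)\KL(\tau_2\Vert\nu),
  \end{align*}
  where $\KL$ is relative entropy. The last two terms are non-negative. As $\tau$ tends to the
  distribution proportional to $\mu(x)\nu(y)Z(x,y)$, the first term tends to
  $e\log\int Z\,d(\mu\otimes\nu)$.
\end{proof}

In particular, the Sidorenko and strong Sidorenko properties coincide for non-empty bigraphs without
isolated vertices, a point that was left open in~\cite[\S 2.3]{Cor22}.

\section{Couplings along a partial order}
\label{sec:chains}

This section is devoted to Theorems~\ref{thm:chain} and~\ref{thm:blowup}. We begin with the
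coupling that splits off a single vertex, which is a symmetric form of Sinkhorn's
scaling~\cite{Sin64}. Products of matrices are entrywise, and $\mathbf{1}$ is the all-ones matrix.

\begin{lemma}\label{lem:coupling}
  Let $\pi$ be a probability distribution on a finite set $X$. Let $M_1,\ldots,M_m$ ($m\geq 0$) be
  symmetric $X\times X$ matrices with positive entries such that each $M_i-\mathbf{1}$ is positive
  semidefinite. Then there are jointly distributed $\eta$ and $\eta'$, both with law $\pi$, such
  that
  \begin{align*}
    \EE\log M_i(\eta,\eta') & \geq 0\quad(i\in[m]), &
    \sum_{i=1}^m\EE\log M_i(\eta,\eta') & \geq \II(\eta;\eta').
  \end{align*}
\end{lemma}

\begin{proof}
  We may assume that $\pi$ has full support. For $J\subseteq[m]$, let $M_J\df\prod_{i\in J}M_i$,
  with $M_\varnothing=\mathbf{1}$, and let $M\df M_{[m]}$. Consider the function of
  $\varphi\in\RR^X$ given by
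  \begin{align*}
    \frac12\sum_{x,x'}\pi(x)\pi(x')M(x,x')e^{\varphi(x)+\varphi(x')}-\sum_x\pi(x)\varphi(x).
  \end{align*}
  Keeping only the terms with $x=x'$ in the first sum shows that it tends to infinity with
  $\lVert\varphi\rVert$, so it has a minimizer $\varphi$. Let $g(x)\df\pi(x)e^{\varphi(x)}$. The
  vanishing of the gradient says that $g(x)g(x')M(x,x')$ is a probability distribution with both
  marginals equal to $\pi$. Let $(\eta,\eta')$ have this law.

  For $i\notin J$, the matrix $M_{J\cup\{i\}}-M_J=(M_i-\mathbf{1})M_J$ is positive semidefinite by
  the Schur Product Theorem. Therefore, for every $J\subseteq[m]$,
  \begin{align*}
    \sum_{x,x'}g(x)g(x')M_J(x,x') & \leq \sum_{x,x'}g(x)g(x')M(x,x') = 1.
  \end{align*}
  For $J=[m]\setminus\{i\}$, this reads $\EE[1/M_i(\eta,\eta')]\leq 1$, and Jensen's Inequality gives
  the first assertion. For $J=\varnothing$, it gives $\EE e^{\varphi(\eta)}\leq 1$, so
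  $\EE\varphi(\eta)\leq 0$. The second assertion follows because
  $\II(\eta;\eta')=2\EE\varphi(\eta)+\EE\log M(\eta,\eta')$.
\end{proof}

The matrices that we will use come from codegrees.

\begin{lemma}\label{lem:kernel}
  Let $W$ be normalized, let $\alpha$ be a possibly empty tuple of points of $X$ and let
  \begin{align*}
    M_\alpha(x,x') & \df \frac{q(\alpha,x,x')\,q(\alpha)}{q(\alpha,x)\,q(\alpha,x')}.
  \end{align*}
  Then $M_\alpha-\mathbf{1}$ is positive semidefinite.
\end{lemma}

\begin{proof}
  Pick $y\in Y$ with probability proportional to $\prod_i W(\alpha_i,y)$. The random variables
  $R_x\df W(x,y)q(\alpha)/q(\alpha,x)$ have mean $1$ and satisfy $\EE[R_xR_{x'}]=M_\alpha(x,x')$.
  So $M_\alpha-\mathbf{1}$ is their covariance matrix.
\end{proof}

\begin{proposition}\label{prop:chain}
  If $h\colon 2^V\to\RR_+$ is chain-heavy and $W$ is normalized, then $t(h,W)\geq 1$.
\end{proposition}

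\begin{proof}
  Let $\prec$ witness that $h$ is chain-heavy and let $*$ be its greatest element. For $u\in V$, let
  $A(u)\df\{v\mid v\prec u\}$ and let $\cT_u$ be the family of chains $T$ with $\max T=u$ and
  $\lambda(T)>0$. Note that $\cT_*$ is empty.

  We construct a random $\xi\in X^V$. Let $\xi_*$ be uniform on $X$, and treat the other vertices in
  the order of a linear extension of $\prec$. When we reach $u$, the variables $\xi_{A(u)}$ are
  already defined. For each value $\alpha$ that $\xi_{A(u)}$ takes with positive probability, apply
  Lemma~\ref{lem:coupling} to the conditional law of $\xi_*$ given $\xi_{A(u)}=\alpha$ and to the
  matrices $M_{\alpha_{T\setminus\{u\}}}$ ($T\in\cT_u$) of Lemma~\ref{lem:kernel}. Draw $\xi_u$ so
  that, given $\xi_{A(u)}=\alpha$, the pair $(\xi_u,\xi_*)$ has the law provided by that lemma, and
  so that $\xi_u$ is conditionally independent of all previous variables given
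  $(\xi_*,\xi_{A(u)})$. Since the two marginals of the coupling are equal, we have
  \begin{align}\label{eq:copy}
    (\xi_{A(u)},\xi_u) & \sim (\xi_{A(u)},\xi_*),
  \end{align}
  which also holds trivially for $u=*$. For $u\neq *$ and $T\in\cT_u$, let
  \begin{align*}
    \iota_u & \df \II(\xi_u;\xi_*\mid\xi_{A(u)}), &
    \gamma(T) & \df \EE\log M_{\xi_{T\setminus\{u\}}}(\xi_u,\xi_*).
  \end{align*}
  Averaging the conclusions of Lemma~\ref{lem:coupling} over $\alpha$ gives
  \begin{align}\label{eq:gamma}
    \gamma(T) & \geq 0, & \sum_{T\in\cT_u}\gamma(T) & \geq \iota_u.
  \end{align}

  \medskip

  We now estimate the two terms in~\eqref{eq:Gibbs}, starting with the codegrees. Write
  $a(T)\df\EE\log q(\xi_T)$. Let $U=\{u_1\prec\cdots\prec u_k\}$ satisfy $h(U)>0$ and let
  $T_j\df\{u_1,\ldots,u_j\}$. Since $T_{j-1}\subseteq A(u_j)$, from~\eqref{eq:copy} we get
  $a(T_j)=\EE\log q(\xi_{T_{j-1}},\xi_*)$ for $j\in[k]$. For $j\in[k-1]$, we have $T_j\in\cT_{u_j}$,
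  and the definition of $M_\alpha$ then yields
  \begin{align*}
    \gamma(T_j) & = a(T_{j+1})-2a(T_j)+a(T_{j-1}).
  \end{align*}
  As $a$ vanishes on sets of size at most $1$, it follows that
  $a(U)=\sum_{j=1}^{k-1}(k-j)\gamma(T_j)$. Summing over $U$, and using~\eqref{eq:gamma} together
  with $\lambda(T)\geq\kappa(u)$ for $T\in\cT_u$, we obtain
  \begin{align}\label{eq:gain}
    \sum_U h(U)a(U) & = \sum_{u\neq *}\sum_{T\in\cT_u}\lambda(T)\gamma(T)
    \geq \sum_{u\neq *}\kappa(u)\iota_u.
  \end{align}

  \medskip

  We turn to the deficiency. Fix $u\neq *$. For $v\in A(u)$, let $P(v)$ be the set of elements of
  $A(u)$ that were treated before $v$. By transitivity, $A(v)\subseteq P(v)$, so the conditional
  independence in the construction gives
  \begin{align*}
    \II(\xi_*;\xi_v\mid\xi_{P(v)})
    & = \HH(\xi_v\mid\xi_{P(v)})-\HH(\xi_v\mid\xi_*,\xi_{A(v)})
    \leq \iota_v.
  \end{align*}
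  Hence $\II(\xi_*;\xi_{A(u)})\leq\sum_{v\prec u}\iota_v$ by the chain rule. Using~\eqref{eq:DI},
  \eqref{eq:copy} and $\DD(\xi_*)=0$, we get
  \begin{align*}
    \DD(\xi_u\mid\xi_*,\xi_{A(u)})
    & = \iota_u+\DD(\xi_*\mid\xi_{A(u)})
    = \iota_u+\II(\xi_*;\xi_{A(u)})
    \leq \sum_{v\preceq u}\iota_v.
  \end{align*}
  For each $v\neq *$, exactly $\kappa(v)$ vertices $u\neq *$ satisfy $v\preceq u$. Therefore
  \begin{align}\label{eq:cost}
    \DD(\xi) & = \sum_{u\neq *}\DD(\xi_u\mid\xi_*,\xi_{A(u)}) \leq \sum_{v\neq *}\kappa(v)\iota_v.
  \end{align}
  Substituting~\eqref{eq:gain} and~\eqref{eq:cost} into~\eqref{eq:Gibbs} gives $\log t(h,W)\geq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
  Let $h=\sum_\sigma\theta_\sigma\cdot(d_G\circ\sigma)$ be a chain-heavy convex combination and let
  $W$ be normalized. Each $t(d_G\circ\sigma,W)$ equals $t(G,W)$, so Proposition~\ref{prop:chain} and
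  H\"older's Inequality (used as in~\cite{CL21}) give
  \begin{align*}
    1 & \leq t(h,W) \leq \prod_\sigma t(d_G\circ\sigma,W)^{\theta_\sigma} = t(G,W).
  \end{align*}
  Lemma~\ref{lem:normalized} completes the proof.
\end{proof}

For bigraphs of bounded degree, we need an order in which $\kappa$ is bounded. We obtain it by
iterating the partition argument of Lov\'asz~\cite{Lov66}.

\begin{lemma}\label{lem:order}
  Every graph of maximum degree at most $\Delta$ has a linear order on its vertices such that from
  each vertex at most $16^\Delta$ vertices, itself included, can be reached by increasing paths.
\end{lemma}

\begin{proof}
  We show by induction on $j$ that if all degrees are less than $2^j$, then the bound
  $R_j\df 2^{2^{j+1}-j-2}$ can be achieved. For $j=0$, there are no edges and $R_0=1$. For
  $j\geq 1$, take a maximum cut. Each vertex has at most half of its neighbors in its own part, so
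  both parts induce graphs with degrees less than $2^{j-1}$. Order each part by induction and put
  one part entirely before the other. An increasing path changes parts at most once, so each vertex
  reaches at most $R_{j-1}+(2^j-1)R_{j-1}^2\leq 2^jR_{j-1}^2=R_j$ vertices.

  This settles $\Delta=0$. Otherwise, choosing $j$ with $2^{j-1}\leq\Delta<2^j$ gives
  $R_j\leq 2^{4\Delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
  We show that $d_G$ is chain-heavy and apply Theorem~\ref{thm:chain}. This is trivial if $\cU$ is
  empty. A chain $T$ has positive load only if it is a proper initial segment of some $U\in\cU$,
  and then $\lambda(T)\geq p\lvert U\setminus T\rvert$. So it suffices to find a partial order with
  a greatest element in which every $U\in\cU$ is a chain and
  \begin{align}\label{eq:goal}
    \kappa(\max T) & \leq p\lvert U\setminus T\rvert
  \end{align}
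  for each of its proper initial segments $T$.

  In case~\ref{it:linear}, any linear order works, as $\kappa\leq n-1$.

  In case~\ref{it:bounded}, order $\partial G$ by Lemma~\ref{lem:order}. For distinct $u$ and $v$,
  declare $u\prec v$ if there is an increasing path from $u$ to $v$ or if $v$ is the last vertex.
  This is a partial order with a greatest element, the cliques of $\partial G$ are chains in it, and
  $\kappa\leq 16^\Delta$.

  In case~\ref{it:dense}, choose a linear order uniformly at random. For $U\in\cU$ and $j\geq 1$
  with $pj+1\leq n$, call $(U,j)$ bad if the last $pj+1$ vertices include at most $j$ elements of
  $U$. The number of such elements is hypergeometric with mean at least $pj\delta/n\geq 2j$. A
  hypergeometric variable of mean $m$ is at most $m/2$ with probability at most
  $e^{-m/8}$~\cite[Theorems~2.1 and~2.10]{JLR00}. Thus $(U,j)$ is bad with probability less than
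  $(\lvert\cU\rvert+1)^{-j}$. Since $\lvert\cU\rvert\sum_{j\geq 1}(\lvert\cU\rvert+1)^{-j}=1$, some
  order has no bad pair. If~\eqref{eq:goal} failed in this order, then for
  $j\df\lvert U\setminus T\rvert$ the last $pj+1$ vertices would all come after $\max T$, and $(U,j)$
  would be bad.
\end{proof}

\begin{remark}\label{rmk:barrier}
  Averaging over all permutations cannot lower the threshold $\binom{n}{k}$. Let $2\leq k\leq n$ and
  $0<\theta<1$, and let $h$ equal $\theta$ on the $k$-subsets of $[n]$ and $0$ elsewhere. Let
  $Y=[N^k]$, let $x$ be a random subset of $Y$ that contains each point independently with
  probability $1/N$, and let $W(x,y)$ be $N$ if $y\in x$ and $0$ otherwise. Then $t(\rho,W)=1$ and
  $q(x_U)=\lvert\bigcap_{u\in U}x_u\rvert$ for $\lvert U\rvert=k$. As $N\to\infty$, these
  $\binom{n}{k}$ variables have bounded moments and converge jointly to independent copies of a
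  Poisson variable $P$ of mean $1$. Hence $t(h,W)\to(\EE P^\theta)^{\binom{n}{k}}<1$.
\end{remark}

\section{Weak domination of all subgraphs}
\label{sec:domination}

We now prove Theorem~\ref{thm:domination}. As in~\cite[\S 5]{Cor22}, we alternate folds with the
addition of pendant edges (see also~\cite{CL24} for related domination arguments). Starting from a
subgraph of maximum density lets us avoid both the limiting argument and the restriction to induced
subgraphs.

\begin{proof}[Proof of Theorem~\ref{thm:domination}]
  Call $F\subseteq E(B)$ \emph{extremal} if it maximizes $t(F,W)$. The maximum is at least
  $t(\varnothing,W)=1$, so by~\eqref{eq:CS} the preimage of an extremal set under a folding map is
  extremal. Let $\psi$ be a composition of folding maps that sends $V_1(B)$ to a single vertex
  $v_0$.

  If $F$ is extremal, then so is $F'\df\psi^{-1}(F)$. An edge $(v,w)$ of $B$ lies in $F'$ exactly
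  when $(v_0,\psi(w))\in F$, which does not depend on $v$. Thus each right vertex keeps either all
  or none of its edges in $F'$. Let $F''$ be obtained from $F'$ by adding all missing edges of $B$
  at $v_0$. The right endpoints of the new edges are distinct and were isolated in $F'$, so by
  left-regularity $t(F'',W)=t(F',W)$, and $F''$ is extremal. Finally, $\psi$ maps every edge to an
  edge at $v_0$, so $E(B)=\psi^{-1}(F'')$ is extremal.
\end{proof}

\section{Random cliques and degree counts}
\label{sec:degrees}

The proof of Theorem~\ref{thm:degrees} has two steps. We first use Theorem~\ref{thm:domination} to
find a random tuple whose codegrees pay for its deficiency, and then we copy this tuple along the
shadow of $G$. A random tuple is \emph{exchangeable} if its law is invariant under permutations of
the coordinates.

\begin{lemma}\label{lem:clique}
  Let $W$ be normalized and let $K\subseteq\{2,\ldots,L\}$ be non-empty. There is an exchangeable
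  random $z\in X^L$ such that the numbers $a_k\df\EE\log q(z_{[k]})$ satisfy $0\leq a_j\leq a_k$ for
  all $j\leq k$ in $K$, and
  \begin{align}\label{eq:clique}
    \DD(z) & \leq \sum_{k\in K}\binom{L}{k}a_k, &
    \DD(z_L\mid z_{[L-1]}) & \leq \sum_{k\in K}\binom{L-1}{k-1}a_k.
  \end{align}
\end{lemma}

\begin{proof}
  Let $B$ be the incidence bigraph between $[L]$ and its subsets with size in $K$. It is
  left-cut-percolating~\cite[Theorems~3.1 and~3.5]{Cor22}. Indeed, the transposition of $i$ and
  $i+1$ is a fold with side $\{i\}\cup\{U\mid i\in U,\ i+1\notin U\}$, and applying these folding
  maps for $i=L-1,\ldots,1$ in turn sends $[L]$ to $1$.

  Let $z$ take the value $x\in X^L$ with probability proportional to
  $\prod_{\lvert U\rvert\in K}q(x_U)$. Then $z$ is exchangeable, and the equality case
  of~\eqref{eq:Gibbs} gives
  \begin{align}\label{eq:tB}
    \log t(B,W) & = \sum_{k\in K}\binom{L}{k}a_k-\DD(z).
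  \end{align}

  We apply Theorem~\ref{thm:domination} to three kinds of subgraphs of $B$. The subgraph with no
  edges gives $\log t(B,W)\geq 0$, which is the first inequality in~\eqref{eq:clique}.

  Next, let $B'$ be induced by $[L-1]$ and its subsets with size in $K$. By~\eqref{eq:Gibbs},
  \begin{align*}
    \sum_{k\in K}\binom{L-1}{k}a_k-\DD(z_{[L-1]}) & \leq \log t(B',W) \leq \log t(B,W),
  \end{align*}
  and comparing with~\eqref{eq:tB} gives the second inequality in~\eqref{eq:clique}.

  Lastly, for $k\in K$ and $0\leq j\leq k$, let $B''$ be obtained from $B$ by deleting the edges
  between the right vertex $[k]$ and the left vertices $j+1,\ldots,k$. Then
  \begin{align*}
    \EE\,\frac{q(z_{[j]})}{q(z_{[k]})} & = \frac{t(B'',W)}{t(B,W)} \leq 1,
  \end{align*}
  so $a_j\leq a_k$ by Jensen's Inequality. The case $j=0$ gives $a_k\geq 0$.
\end{proof}

\begin{lemma}\label{lem:transfer}
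  Let $X$ be finite, let $z\in X^L$ be exchangeable and let $\Gamma$ be a graph on a set $V$ of
  size $n$. In each of the following cases, there is a random $\xi\in X^V$ that satisfies the stated
  bound and has $\xi_U\sim z_{[\lvert U\rvert]}$ for every clique $U$ of $\Gamma$.
  \begin{enumerate}
  \item If $\Gamma$ has maximum degree at most $\Delta$ and $L>2\Delta$, then
    $\DD(\xi)\leq\frac{n}{L-2\Delta}\DD(z)$.\label{it:tmax}
  \item If $\Gamma$ is $s$-degenerate with $s\geq 1$ and $L=2s(s+1)$, then
    $\DD(\xi)\leq 2n\DD(z_L\mid z_{[L-1]})$.\label{it:tdeg}
  \end{enumerate}
\end{lemma}

\begin{proof}
  Both cases use the same construction. Suppose that $V$ is linearly ordered and let $N^-(v)$ be the
  set of earlier neighbors of $v$. Suppose also that each $v$ has a position $\ell(v)\in[L]$ and a
  set $A_v\subseteq[L]\setminus\{\ell(v)\}$ such that
  \begin{align}\label{eq:compatible}
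    \ell(v) & \in A_u\quad\text{for all }u\in N^-(v).
  \end{align}
  Going through $V$ in order, draw $\xi_v$ from the conditional law of $z_{\ell(v)}$ given
  $(z_{A_v},\xi_{N^-(v)})$, so that given these variables it is independent of $z$ and of the tuple
  $\xi_{<v}$ of all earlier values.

  Let $u_1,\ldots,u_k$ be a clique, listed in order. Its positions are distinct
  by~\eqref{eq:compatible}. In the tuple
  $(\xi_{u_1},\ldots,\xi_{u_{j-1}},z_{\ell(u_j)},\ldots,z_{\ell(u_k)})$, all entries except the
  $j$th are among the variables used to draw $\xi_{u_j}$. So replacing $z_{\ell(u_j)}$ with
  $\xi_{u_j}$ does not change the law. Doing this for $j=1,\ldots,k$ shows that
  $(\xi_{u_1},\ldots,\xi_{u_k})\sim z_{[k]}$.

  Define the \emph{cost} of $v$ as
  \begin{align*}
    c_v & \df \DD(z_{\ell(v)}\mid z_{A_v},\xi_{N^-(v)}) = \DD(\xi_v\mid z,\xi_{<v}).
  \end{align*}
  By the chain rule, every $S\subseteq V$ satisfies
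  \begin{align}\label{eq:sumcost}
    \DD(\xi_S) & \leq \DD(\xi_S\mid z) \leq \sum_{v\in S}c_v.
  \end{align}
  It remains to choose the order, the positions and the sets $A_v$ so that the total cost is small.

  \medskip

  Consider first case~\ref{it:tmax}. Given a proper coloring $\ell$ with colors in $[L]$ of an
  induced subgraph $\Gamma'$ of $\Gamma$, order the vertices by decreasing color, break ties by a
  fixed order on $V$, and let $A_v\df[\ell(v)-1]$. Then~\eqref{eq:compatible} holds, and we can run
  the construction on $\Gamma'$. Let $C\df\DD(z)/(L-2\Delta)$. We claim that for every $\Gamma'$ and
  every vertex $v$ of $\Gamma'$, the average of $c_v$ over all proper colorings of $\Gamma'$ is at
  most $C$. For $\Gamma'=\Gamma$, this gives a coloring of total cost at most $nC$, as required.

  We prove the claim by induction on the number of vertices of $\Gamma'$. Fix a proper coloring
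  $\ell$ of $\Gamma'-v$, and let $\xi_u$ and $c_u$ refer to the construction on $\Gamma'-v$. List the
  neighbors of $v$ in $\Gamma'$ in order as $u_1,\ldots,u_m$. If $\ell$ is extended properly by
  giving $v$ the color $i$, then the joint law of $z$ and the vertices with color greater than $i$
  is not affected. By~\eqref{eq:DI} and the chain rule, the cost of $v$ in this extension is
  \begin{align*}
    c(i) & \df \DD(z_i\mid z_{[i-1]})
    +\sum_{j\,:\,\ell(u_j)>i}\II(z_i;\xi_{u_j}\mid z_{[i-1]},\xi_{u_1},\ldots,\xi_{u_{j-1}}).
  \end{align*}
  This expression is defined and non-negative for all $i\in[L]$. Summing over $i$ and using the
  chain rule again, we get
  \begin{align*}
    \sum_{i=1}^L c(i)
    & = \DD(z)+\sum_{j=1}^m\II(z_{[\ell(u_j)-1]};\xi_{u_j}\mid\xi_{u_1},\ldots,\xi_{u_{j-1}})
    \leq \DD(z)+\sum_{j=1}^m c_{u_j},
  \end{align*}
  since the $j$th mutual information is at most $\DD(\xi_{u_j}\mid z,\xi_{<u_j})$. Now sum over the
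  $Q$ proper colorings of $\Gamma'-v$. By the inductive hypothesis, the sum of the costs of $v$ over
  all proper colorings of $\Gamma'$ is at most $Q(\DD(z)+\Delta C)=Q(L-\Delta)C$. As $\Gamma'$ has
  at least $Q(L-\Delta)$ proper colorings, the claim follows.

  \medskip

  In case~\ref{it:tdeg}, let $\beta\df\DD(z_L\mid z_{[L-1]})$ and order $V$ so that
  $\lvert N^-(v)\rvert\leq s$ for all $v$. Split $[L]$ into $s+1$ blocks of size $2s$, and greedily
  assign a block to each vertex so that adjacent vertices get different blocks. For a vertex $v$
  with block $P$, we will choose $\ell(v)\in P$ and take
  \begin{align*}
    A_v & \df ([L]\setminus P)\cup\{i\in P\mid i<\ell(v)\},
  \end{align*}
  which ensures~\eqref{eq:compatible}. Suppose that all vertices before $v$ have cost at most
  $2\beta$. By the chain rule, the costs of the $2s$ possible choices of $\ell(v)$ add up to
  \begin{align*}
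    \DD(z_P\mid z_{[L]\setminus P},\xi_{N^-(v)})
    & = \DD(z_P\mid z_{[L]\setminus P})+\II(z_P;\xi_{N^-(v)}\mid z_{[L]\setminus P}).
  \end{align*}
  The first term is at most $2s\beta$ by the chain rule and exchangeability. The second is at most
  $\DD(\xi_{N^-(v)}\mid z)\leq 2s\beta$ by~\eqref{eq:sumcost}. So some choice has $c_v\leq 2\beta$,
  and by induction the total cost is at most $2n\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
  By Lemma~\ref{lem:normalized}, it suffices to show that $t(G,W)\geq 1$ for every normalized $W$.
  Right vertices of degree $1$ contribute a factor of $1$, so we may assume that $K$ is non-empty.
  Let $L\df n$ in case~\ref{it:all}. Since $\partial G$ contains a clique of size $\max K$, we have
  $\max K\leq L$ in all three cases, and $s\geq 1$ in case~\ref{it:degen}.

  Let $z$ and $a_k$ be given by Lemma~\ref{lem:clique}. In case~\ref{it:all}, identify $V_1(G)$ with
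  $[n]$ and let $\xi\df z$. In the other two cases, let $\xi$ be given by Lemma~\ref{lem:transfer}
  for $\Gamma=\partial G$. Then $\EE\log q(\xi_U)=a_{\lvert U\rvert}$ for the neighborhood $U$ of
  every right vertex, and~\eqref{eq:clique} gives $\DD(\xi)\leq\sum_{k\in K}b_ka_k$. Enumerate $K$ as
  $k_1<\cdots<k_m$ and set $a_{k_0}\df 0$. By~\eqref{eq:Gibbs} and summation by parts,
  \begin{align*}
    \log t(G,W) & \geq \sum_{k\in K}(d_k-b_k)a_k
    = \sum_{j=1}^m(a_{k_j}-a_{k_{j-1}})\sum_{i=j}^m(d_{k_i}-b_{k_i}).
  \end{align*}
  The right-hand side is non-negative by Lemma~\ref{lem:clique} and~\eqref{eq:tails}.
\end{proof}

\section{Conclusion and open problems}
\label{sec:conc}

We have shown that a linear number of twins turns any bigraph into a strong Sidorenko bigraph, and
that a bounded number is enough when the degrees are bounded. We do not know whether these bounds
are close to the truth. The counterexample of~\cite{OAI26} rules out $p=1$, but we are aware of no
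obstruction to $p=2$. Is there an absolute constant $p$ such that $H^p$ is Sidorenko for every $H$?
Theorem~\ref{thm:degrees} gives $p=8$ for $1$-subdivisions of regular graphs. A first step towards
the general case would be to replace $16^\Delta$ in Theorem~\ref{thm:blowup} by a polynomial in
$\Delta$.

When a single degree $k$ occurs and nothing is known about $G$ besides $n$ and $d_k$, our results
do not lower the threshold $\binom{n}{k}$. By Remark~\ref{rmk:barrier}, doing so would require an
argument that does not average over all permutations. When several degrees occur and $r$ is the
largest one, we ask whether $d_r\geq\binom{n}{r}$ alone is sufficient. For fixed $r$,
Theorem~\ref{thm:degrees} proves this up to a factor of $1+O(1/n)$, and for $r=n$ it is the theorem
of~\cite{CFS10}.

Finally, a surplus in the high degrees compensates for the low degrees in~\eqref{eq:tails}, but not
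conversely. Is it true that for each $n$, only finitely many bigraphs with $n$ left vertices and
all right degrees at least $2$ fail to be Sidorenko?

\end{document}
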